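# Exceptional points of chaotic attractors: a criterion and limit laws for the coalescence of Lyapunov vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** When an attractor splits in a pitchfork bifurcation, a Lyapunov exponent reaches zero and its covariant Lyapunov vector can merge with the direction of the flow. Such generalized exceptional points have been derived for solvable limit cycles and observed numerically in other models. We prove that, on any ergodic attractor with a simple zero exponent, the vectors merge whenever one scalar equation has no solution. This is the case for all couplings outside a proper linear subspace. For pitchforks of uniformly hyperbolic attractors, we obtain a necessary and sufficient condition in terms of periodic orbits, and the limit law of the angle on both sides of the bifurcation. Besides the two known classes there is a third, in which the angle closes as a square root and its cotangent has Gaussian statistics. This class shows that a $\mathbb Z_2$ symmetry, which makes the coalescence discontinuous for limit cycles, need not do so for chaos. We also prove that an exceptional point occurs at the synchronization threshold of non-reciprocally coupled hyperbolic oscillators. There the angle is exponentially small, and its rescaled logarithm is exponentially distributed.

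---

At an exceptional point, two eigenvectors of a matrix become parallel. Along the trajectory of a non-linear system, the role of eigenvectors is played by covariant Lyapunov vectors (CLVs). An autonomous flow always has one CLV with zero exponent, namely the vector field itself. Any bifurcation that brings a second exponent to zero may therefore produce an exceptional point.

Weis, Fruchart, Hanai, Kawagoe, Littlewood and Vitelli [1] proposed that this happens when extended attractors merge (see [2] for a review and [3] for the effect of noise). They solved a limit-cycle model and studied several other systems numerically, including the Lorenz attractor. They found two classes, in which the angle between the CLVs closes either from both sides of the bifurcation or from one side only. The one-sided, discontinuous class was associated with a time-independent $\mathbb Z_2$ symmetry. Their preprint asks whether this association is general. It also suggests, without analysis, that CLVs may coalesce when chaotic systems synchronize. For chaotic attractors, the evidence for coalescence that we know of is numerical, as it is for the related alignments near critical transitions [4].

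This article proves the coalescence, determines its rate, and answers both questions. Section I gives a criterion that requires neither periodicity nor uniform hyperbolicity. Section II derives the limit laws, and Section III applies them to examples. The proofs are in the Appendix.

Several ingredients come from earlier work. Jordan forms for time-dependent linear systems are due to Arnold, Cong and Oseledets [5]. Tönjes and Kori [6] used the dual of the neutral CLV as the phase sensitivity of a chaotic oscillator. The proof of Theorem 1 adapts the idea of Schmidt's tightness criterion for coboundaries [7]. Theorem 2 rests on a dynamical version of the discounted central limit theorem [8]. The exponential law of Theorem 3 is that of Kingman's heavy-traffic limit [9], which has been extended to positive discounted sums with independent coefficients [10]. Our coefficients are generated by the dynamics and can change sign, so the main difficulty is to exclude cancellations.

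## I. GENERALIZED EXCEPTIONAL POINTS ON ARBITRARY ATTRACTORS

### A. Linearized dynamics

The pitchfork of attractors of Ref. [1] is

$$\dot x=F(x,w),\qquad \dot w=rw-w^3, \tag{1}$$

where $F$ is smooth and $x$ lies in $\mathbb R^M$ or in a Riemannian manifold. The stable branches are $w=0$ for $r<0$ and $w=\pm\sqrt r$ for $r>0$. The exponent of the variable $w$ on these branches is $\lambda=r$ and $\lambda=-2r$, respectively.

On a branch, set $f=F(\cdot,w)$ and $g=\partial_wF(\cdot,w)$, and let $x_t$ be the trajectory of $f$ through $x$. A perturbation $(\xi,\eta)=(\delta x,\delta w)$ obeys

$$\dot\xi=Df(x_t)\,\xi+g(x_t)\,\eta,\qquad \dot\eta=[\lambda+b(x_t)]\,\eta \tag{2}$$

with $b=0$. We keep the term $b$ because it appears in synchronization problems.

In this section, $f$, $g$ and $b$ are fixed and $\lambda$ varies. For Eq. (1), this describes the branch $w=0$. We assume the following.

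**(H)** The flow of $f$ has a compactly supported ergodic probability measure $\mu$, which is not a fixed point and for which zero is a simple Lyapunov exponent. The coupling $g$ and the function $b$ are continuous, and $\langle b\rangle=0$.

Brackets denote $\mu$-averages. Convergence in probability and convergence in law ($\Rightarrow$) refer to a point drawn from $\mu$. They describe the time statistics of a typical trajectory.

### B. The critical covariant Lyapunov vector

Under (H), the tangent space splits almost everywhere as $E^s\oplus\mathbb Rf\oplus E^u$. Let $\tilde c$ be the covector that vanishes on $E^s\oplus E^u$ and satisfies $\tilde c(f)=1$. We call

$$a=\tilde c(g)$$

the *shear*. It is the rate at which a displacement in $w$ advances the trajectory along itself. Write $g=g^s+af+g^u$, let $U_t$ be the evolution operator of $Df$, and set $Y_t=\lambda t+\int_0^tb(x_s)\,ds$.

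For small $\lambda\neq0$, the CLV with exponent $\lambda$ is $c=(h-uf,\,1)$, where

$$h=\int_{-\infty}^0e^{Y_t}U_t^{-1}g^s(x_t)\,dt-\int_0^\infty e^{Y_t}U_t^{-1}g^u(x_t)\,dt, \tag{3}$$

$$u=\int_0^\infty e^{Y_t}a(x_t)\,dt\quad(\lambda<0),\qquad u=-\int_{-\infty}^0e^{Y_t}a(x_t)\,dt\quad(\lambda>0) \tag{4}$$

(see Appendix A). In both cases,

$$u(x)=\int_0^te^{Y_s}a(x_s)\,ds+e^{Y_t}u(x_t). \tag{5}$$

Let $\theta\in[0,\pi/2]$ be the angle between $c$ and the flow direction $(f,0)$. Splitting $h$ into components parallel and orthogonal to $f$ gives

$$\cot\theta=\frac{\big|u|f|-h_\parallel\big|}{\sqrt{1+|h_\perp|^2}}=\rho\,|u|+O(|h|),\qquad \rho=\frac{|f|}{\sqrt{1+|h_\perp|^2}}. \tag{6}$$

As $\lambda\to0$, the vector $h$ has a finite limit and $\rho$ tends to a positive function $\rho_0$. The coalescence is therefore decided by the scalar $u$.

### C. A criterion for coalescence

We call the system *defective* if Eq. (5) with $\lambda=0$ has no measurable solution. Equivalently, the doubly degenerate zero exponent has no CLV other than the flow direction. This is the Jordan block of the non-linear problem.

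**Theorem 1.** *Assume (H).*

1. *If the system is defective, then $\theta\to0$ in probability as $\lambda\to0^\pm$. In particular, $\langle\theta\rangle\to0$.*
2. *If $b=0$ and Eq. (5) with $\lambda=0$ has an integrable solution, then $\theta$ converges in probability to a limit that is positive almost everywhere.*
3. *The couplings $g$ for which the system is not defective form a linear subspace. It contains no coupling with $a>0$. Hence each line of couplings $g+\delta f$, $\delta\in\mathbb R$, contains at most one non-defective member.*

No mixing assumption is made, and the shear need not be integrable.

## II. COALESCENCE OF HYPERBOLIC ATTRACTORS

### A. Three classes of pitchforks

Suppose that $F(\cdot,0)$ has a transitive, uniformly hyperbolic attractor $\Lambda$ without fixed points. A hyperbolic stable limit cycle is a special case. For small $w$ the attractor persists, with a Sinai–Ruelle–Bowen (SRB) measure $\mu_w$. We use this measure on each branch, so for $r>0$ both the attractor and its measure vary with $r$.

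Let $\bar a(w)$ be the $\mu_w$-average of the shear. At $w=0$, define

$$\sigma^2=\lim_{t\to\infty}\frac1t\Big\langle\Big(\int_0^t[a(x_s)-\bar a(0)]\,ds\Big)^2\Big\rangle .$$

Let $P_\gamma(w)$ be the period of the continuation of a periodic orbit $\gamma\subset\Lambda$.

**Theorem 2.** *The function $\bar a$ is continuously differentiable, and $P_\gamma'=-\oint_\gamma a\,dt$. On the stable branches of Eq. (1), as $r\to0^\pm$,*

$$\Big(\rho,\ \sqrt{2|\lambda|}\,\Big[u-\frac{\bar a(w)}{|\lambda|}\Big]\Big)\ \Rightarrow\ (\rho_0,\ \sigma N), \tag{7}$$

*where $N$ is a standard Gaussian variable independent of $\rho_0$. Moreover, $\theta\to0$ in probability from both sides if and only if $P_\gamma'(0)\ne0$ for at least one periodic orbit. If there is no such orbit, then $\bar a(0)=\sigma=0$, and $\theta$ is bounded below on all of $\Lambda$, uniformly for small $r<0$.*

Set $\kappa=\bar a'(0)$. Inserting $\bar a(w)=\bar a(0)+\kappa w+o(w)$ into Eqs. (6) and (7) gives three classes.

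| Class | Condition | $r\to0^-$ | $r\to0^+$ |
|---|---|---|---|
| Drift | $\bar a(0)\neq0$ | $\lvert r\rvert\cot\theta\Rightarrow\rho_0\lvert\bar a(0)\rvert$ | $r\cot\theta\Rightarrow\rho_0\lvert\bar a(0)\rvert/2$ |
| Diffusive | $\bar a(0)=0$, $\sigma>0$ | $\lvert r\rvert^{1/2}\cot\theta\Rightarrow\rho_0\,\sigma\lvert N\rvert/\sqrt2$ | $r^{1/2}\cot\theta\Rightarrow\rho_0\lvert\kappa+\sigma N\rvert/2$ |
| Discontinuous | $\bar a(0)=\sigma=0$ | $\theta\ge\text{const}>0$ | $r^{1/2}\cot\theta\Rightarrow\rho_0\lvert\kappa\rvert/2$ |

The first row, and the last row with $\kappa\ne0$, extend the two classes of Ref. [1] to chaos. The middle row is new. There, the off-diagonal entry $\int_0^ta\,ds$ of the Jordan block grows like $\sqrt t$. This cannot happen when the Jacobian is constant or periodic.

### B. The role of a $\mathbb Z_2$ symmetry

Suppose that Eq. (1) is invariant under $(x,w)\mapsto(Rx,-w)$, where $R$ is a smooth involution preserving $\Lambda$. At $w=0$, the map $R$ preserves $f$, the splitting and the unique SRB measure, while it reverses $g$. Thus $a(Rx)=-a(x)$ and $\bar a(0)=0$. The symmetry excludes the drift class.

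On a limit cycle $\sigma=0$, so the CLVs cannot coalesce from the symmetric side. This proves the rule suggested in Ref. [1] for every limit cycle in Eq. (1).

The rule fails for chaos. Suppose that $\Lambda$ contains a periodic orbit $\gamma\neq R\gamma$. Choose a smooth function $\varphi$ that is odd under $R$ and equal to $1$ on $\gamma$. Adding $\delta\,w\,\varphi(x)F(x,0)$ to $F$ preserves the symmetry and changes $P'_\gamma(0)$ by $-\delta P_\gamma(0)$. The condition $P_\gamma'(0)\ne0$ therefore holds for an open and dense set of symmetric couplings. For all of them the system is in the diffusive class, and **the angle closes from both sides despite the symmetry**.

### C. A fluctuating growth rate

We now return to Eq. (2) with $b\ne0$. This is the situation at a blowout bifurcation [11], where the critical mode grows and decays at different times. Let

$$\sigma_b^2=\lim_{t\to\infty}\frac1t\Big\langle\Big(\int_0^tb(x_s)\,ds\Big)^2\Big\rangle .$$

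**Theorem 3.** *Let $\mu$ be the SRB measure of an attractor as in Sec. II A. Let $g$ and $b$ be Hölder continuous, with $\langle b\rangle=0$ and $\sigma_b>0$. If the system is defective, then for every $y\ge0$,*

$$\lim_{\lambda\to0^\pm}\mu\big\{\theta<e^{-y/|\lambda|}\big\}=e^{-2y/\sigma_b^2}. \tag{8}$$

The typical angle is thus smaller than every power of $|\lambda|$. The limit law is the same for all defective couplings, whether or not the shear changes sign.

## III. EXAMPLES

### A. Limit cycles

For $\dot\phi=\omega_0+\omega_1w$, the shear at $w=0$ is $\omega_1/\omega_0$. This is the drift class, with $\theta\sim|r|$.

For $\dot\phi=\omega_0+\omega_1w^2/2$, the shear vanishes at $w=0$ and $\kappa=\omega_1/\omega_0$. The angle closes only for $r\to0^+$, as $\sqrt r$. Both results agree with the Floquet calculation of Ref. [1].

### B. The Lorenz attractor

At the classical parameters, the Lorenz attractor has an ergodic SRB measure [12] with one positive, one zero and one negative exponent. It is not uniformly hyperbolic, but it satisfies (H).

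Take any smooth coupling $g$, such as the constant vector of Ref. [1]. By Theorem 1, the system with $F=f+w(g+\delta f)$ has $\langle\theta\rangle\to0$ as $r\to0^-$, for every real $\delta$ with at most one exception. The theorem does not locate the possible exception.

### C. A solvable symmetric chaotic flow

Consider the suspension of the cat map $C=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Its points are $(y,z)\in\mathbb T^2\times[0,1]$, with $(y,1)$ identified with $(Cy,0)$. Choose a metric with $|\partial_z|=1$, and set

$$F=(1+w\varphi)\,\partial_z,\qquad \varphi=\beta(z)\sin2\pi y_1,$$

where $\beta$ is smooth, supported in $(0,1)$, and has unit integral. The system is symmetric under $(y,z,w)\mapsto(-y,z,-w)$.

Here $h=0$, $\rho_0=1$ and $a=\varphi/(1+w\varphi)$. The SRB density is proportional to $1/(1+w\varphi)$, which gives $\bar a(0)=0$ and $\kappa=-\int\beta^2dz$. The functions $\sin2\pi(C^ny)_1$ are mutually orthogonal, so $\sigma^2=1/2$. Therefore

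$$|r|^{1/2}\cot\theta\ \Rightarrow\ \begin{cases}\tfrac12|N|, & r\to0^-,\\[2pt] \tfrac12\big|\int\beta^2dz+N/\sqrt2\big|, & r\to0^+.\end{cases}$$

This is an explicit continuous exceptional point with a time-independent $\mathbb Z_2$ symmetry.

### D. Non-reciprocally coupled chaotic oscillators

Let $f$ have a hyperbolic attractor in $\mathbb R^M$ with a one-dimensional, orientable unstable direction, such as a suspended solenoid. Call $e$ the unit unstable vector and $\lambda_1$ the positive exponent. Couple two copies through

$$\dot x_1=f(x_1)+\big[\tfrac k2+K(x_1)\big](x_2-x_1),\qquad \dot x_2=f(x_2)+\big[\tfrac k2-K(x_2)\big](x_1-x_2).$$

The number $k$ is the reciprocal part of the coupling, and the smooth matrix $K$ is its non-reciprocal part.

Linearize about $x_1=x_2$, with $\xi=(\delta x_1+\delta x_2)/2$ and $\zeta=(\delta x_2-\delta x_1)/2$. This gives

$$\dot\xi=Df\,\xi+2K\zeta,\qquad\dot\zeta=(Df-k)\,\zeta .$$

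The critical mode is $\zeta=\eta e$. It obeys Eq. (2) with

$$\lambda=\lambda_1-k,\qquad b=e\cdot Df\,e-\lambda_1,\qquad g=2Ke .$$

The change of variables preserves angles. By Livšic's theorem, $\sigma_b>0$ unless all periodic orbits have the same unstable exponent.

For reciprocal coupling, $K=0$, we have $\theta=\pi/2$ and no coalescence. Next, take $K=f\,\hat e^{\mathsf T}$, where $\hat e$ is a smooth approximation of $e$. Then $a=2\hat e\cdot e>0$, so the system is defective. By Theorem 1, the non-defective $K$ therefore form a proper linear subspace.

For every other $K$, **the synchronization threshold $k=\lambda_1$ is a generalized exceptional point**. When $\sigma_b>0$, the angle follows Eq. (8). This establishes, for hyperbolic oscillators, the scenario suggested in Ref. [1].

## IV. CONCLUSION AND PERSPECTIVES

The coalescence of a critical CLV with the flow is governed by the discounted integral of the shear. The angle closes linearly when the shear has a mean, and as a square root when it only fluctuates. It closes exponentially fast when the growth rate of the critical mode fluctuates as well. Symmetry removes the mean but not the fluctuations, which is why it acts differently on cycles and on chaos.

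Some cases remain open. The limit laws, and the results on the symmetry-broken branches, are proved only for uniformly hyperbolic attractors. Theorem 1 does not decide non-defective systems in which $b\neq0$ or the solution of Eq. (5) is not integrable. Theorem 3 concerns the synchronized state, and not the intermittent attractor that can replace it beyond threshold.

## APPENDIX

### A. The critical vector and the proof of Theorem 1

**Construction of $c$.** By the multiplicative ergodic theorem [13], there is $\lambda_0>0$ such that the following holds for almost every $x$. The vectors $U_t^{-1}g^u(x_t)$ and $U_{-t}^{-1}g^s(x_{-t})$ are $O(e^{-\lambda_0t})$ as $t\to\infty$, and $a(x_t)$ grows subexponentially in $|t|$. Birkhoff's theorem gives $Y_t=\lambda t+o(t)$.

The integrals (3) and (4) thus converge for $0<|\lambda|<\lambda_0$. By dominated convergence, $h$ converges almost everywhere as $\lambda\to0$. By Eq. (6), $\theta\to0$ in probability if and only if $|u|\to\infty$ in probability.

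Variation of constants shows that a line field $(v,1)$ is covariant exactly when

$$v(x)+\int_0^te^{Y_s}U_s^{-1}g(x_s)\,ds=e^{Y_t}U_t^{-1}v(x_t).$$

Equation (3) solves the $E^s$ and $E^u$ components, including at $\lambda=0$. Since $U_s^{-1}f(x_s)=f(x)$, the remaining component is Eq. (5), which is solved by Eq. (4).

The exponent of this line field is $\lambda$, because $\eta=e^{Y_t}$ and $|v(x_t)|$ returns to a bounded set at arbitrarily large positive and negative times. The spectrum of Eq. (2) is that of $f$ together with $\lambda$. For small $\lambda\ne0$ this exponent is simple, so $c$ is its CLV.

**Part 1.** Suppose that $|u|$ does not tend to infinity in probability. Then there are $\lambda_n\to0$ and constants $C,\delta>0$ such that the corresponding functions $u_n$ satisfy $\mu\{|u_n|\le C\}\ge\delta$.

Apply the compactness theorem for Young measures [14]. Along a subsequence, there is a measurable family of measures $p_x$ on $\mathbb R$, of mass at most one, such that

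$$\int\Psi(x,u_n(x))\,d\mu\to\iint\Psi(x,y)\,dp_x(y)\,d\mu\qquad\text{for all }\Psi\in L^1(\mu;C_0(\mathbb R)).$$

Their mean mass is at least $\delta$.

Fix $t$. Equation (5) reads $u_n(x)=\mathcal A^{\lambda_n}_x(u_n(x_t))$, where $\mathcal A^\lambda_x$ is an increasing affine map that depends continuously on $\lambda$. For $\psi\in C_0(\mathbb R)$ and almost every $x$, we have $\psi\circ\mathcal A_x^{\lambda_n}\to\psi\circ\mathcal A_x^0$ uniformly.

Multiply the identity $\psi(u_n(x))=\psi(\mathcal A_x^{\lambda_n}(u_n(x_t)))$ by a bounded function of $x$, integrate, and pass to the limit using the invariance of $\mu$. This shows that $p_x$ is the image of $p_{x_t}$ under $\mathcal A_x^0$.

The mass of $p_x$ is therefore invariant, and by ergodicity it equals a constant $p\ge\delta$. Define the median

$$u_*(x)=\inf\{y:\ p_x((-\infty,y])\ge p/2\}.$$

It is finite and measurable, and medians commute with increasing affine maps. Hence $u_*(x)=\mathcal A_x^0(u_*(x_t))$. This is Eq. (5) at $\lambda=0$, so the system is not defective.

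**Part 2.** Let $u_*$ be an integrable solution, so that $\int_0^ta\,ds=u_*(x)-u_*(x_t)$. For $\lambda<0$, integration by parts in Eq. (4) gives

$$u=u_*-|\lambda|\int_0^\infty e^{-|\lambda|t}u_*(x_t)\,dt .$$

For $\lambda>0$ the same formula holds with $x_{-t}$ in place of $x_t$. The mean ergodic theorem gives $u\to u_*-\langle u_*\rangle$ in $L^1$, and Eq. (6) concludes the proof.

**Part 3.** We first record a standard fact.

(★) *If $T$ preserves a probability measure, $H$ is measurable, and $H-H\circ T$ is bounded on one side, then $H-H\circ T$ has mean zero.*

To see this, let $H_n$ be $H$ truncated at $\pm n$. The positive and negative parts of $H_n-H_n\circ T$ have equal means, and they increase to those of $H-H\circ T$.

Equation (5) is linear in the pair $(u,g)$, which gives the subspace property. Suppose that $a>0$ and that $u_*$ solves Eq. (5) at $\lambda=0$. Then $u_*(x)>e^{Y_t}u_*(x_t)$ for $t>0$, so

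$$\{u_*(x_t)\ge0\}\subset\{u_*(x)>0\}.$$

By invariance of $\mu$, we get $u_*\neq0$ almost everywhere, and the set $\{u_*>0\}$ is invariant. By ergodicity, $u_*$ has a constant sign.

It follows that $\log|u_*(x)|-\log|u_*(x_1)|$ is either almost everywhere larger than $Y_1$ or almost everywhere smaller. Since $Y_1$ is bounded and has mean zero, this contradicts (★). The statement about lines follows because $g=f$ has $a=1$. ∎

### B. Symbolic dynamics

We use two groups of known results for the attractors of Sec. II.

**Coding** [15, 16, and 17, §§9–12]. There is a mixing subshift of finite type $(\Sigma,T)$ with the following data for each small $w$:

- a Hölder map $\pi_w$ from $\Sigma$ to the attractor;
- a Hölder return time $\tau_w>0$, such that the flow carries $\pi_w(\omega)$ to $\pi_w(T\omega)$ in time $\tau_w(\omega)$;
- a Gibbs measure $\nu_w$, such that $\mu_w$ is the image of $\nu_w\otimes dt/\bar\tau_w$ on $\{0\le t<\tau_w\}$, where $\bar\tau_w=\nu_w(\tau_w)$.

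The maps $w\mapsto\pi_w$ and $w\mapsto\tau_w$ are $C^2$ into a fixed Hölder space, and $w\mapsto\nu_w$ is $C^1$ into its dual. The hyperbolic splitting is Hölder in $x$, continuous in $(x,w)$, and has uniform rates. Hence $a$ and $h$ are uniformly bounded. For a limit cycle, $\Sigma$ is a single point.

**Decomposition** [18, 19]. Correlations of Hölder functions decay exponentially, uniformly in $w$. Let $\mathcal F$ be generated by the coordinates $\omega_j$ with $j\ge0$. Every Hölder function $G$ can be written as

$$G=G^++\chi-\chi\circ T,$$

where $G^+$ is $\mathcal F$-measurable, and $G^+$ and $\chi$ are Hölder with uniformly controlled norms. If $\nu(G)=0$, one can take $G^+=m$ with

$$\nu(m\mid T^{-1}\mathcal F)=0,\qquad \nu(m^2)=\sum_{n\in\mathbb Z}\nu(G\cdot G\circ T^n).$$

The functions $m\circ T^j$ are then reverse martingale differences. By Livšic's theorem, $m=0$ if and only if $G$ sums to zero on every periodic orbit. If $G$ is the integral over one return of a centered observable, up to a bounded coboundary, then the asymptotic variance of that observable under the flow is $\nu(m^2)/\bar\tau$ [20].

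We also need a version of Eagleson's argument [21].

**Lemma.** *Let $w_n\to0$ and $\nu_n=\nu_{w_n}$. Let $k_n$ converge uniformly to a continuous function $k$. Let $H_n$ be uniformly bounded, with $\nu_n|H_n\circ T-H_n|\to0$. Then $\nu_n(k_nH_n)-\nu_0(k)\,\nu_n(H_n)\to0$.*

*Proof.* For fixed $l$, let $k^{(l)}=l^{-1}\sum_{j<l}k\circ T^j$. Invariance gives $\nu_n(k_nH_n)=\nu_n(k^{(l)}H_n)+o(1)$. Moreover, $\nu_n|k^{(l)}-\nu_0(k)|\to\nu_0|k^{(l)}-\nu_0(k)|$, which is arbitrarily small for large $l$ by ergodicity. ∎

### C. Proof of Theorem 2

We drop the index $w$ and write $\epsilon=|\lambda|$. All constants are uniform for small $r$.

**Step 1: shear and return times.** Differentiate with respect to $w$ the statement that the flow carries $\pi(\omega)$ to $\pi(T\omega)$ in time $\tau$:

$$U_\tau\,\partial_w\pi+\int_0^\tau U_\tau U_t^{-1}g(x_t)\,dt+(\partial_w\tau)\,f=(\partial_w\pi)\circ T .$$

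Apply the covariant covector $\tilde c$. With the bounded function $q=\tilde c(\partial_w\pi)$, we obtain

$$\int_0^\tau a\,dt=-\partial_w\tau+q\circ T-q. \tag{9}$$

Hence $\bar a=-\nu(\partial_w\tau)/\bar\tau$, which is $C^1$ in $w$. Summing Eq. (9) along a periodic orbit gives the formula for $P'_\gamma$.

**Step 2: reduction to a martingale.** Let $m$ be the martingale part of $G=-\partial_w\tau-\bar a\tau$. Define

$$M_n=\sum_{j<n}m\circ T^j,\qquad t_n=\sum_{j<n}\tau\circ T^j,\qquad n(t)=\max\{n:t_n\le t\}.$$

Start from $x=\pi(\omega)$. Equation (9) gives

$$I_t:=\int_0^t(a-\bar a)\,ds=M_{n(t)}+O(1).$$

Integration by parts in Eq. (4) gives

$$\hat u:=u-\bar a/\epsilon=\epsilon\int_0^\infty e^{-\epsilon t}I_t\,dt. \tag{10}$$

We claim that $\nu|M_{n(t)}-M_{\lfloor t/\bar\tau\rfloor}|\le C(1+t^{1/3})$. The variance of $t_n$ is $O(n)$. By Chebyshev's inequality, the event $|n(t)-t/\bar\tau|>t^{2/3}$ has probability $O(t^{-1/3})$.

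Outside this event, Doob's inequality on a window of length $2t^{2/3}$ bounds the contribution by $O(t^{1/3})$. On the event, we use $n(t)\le Ct$ together with the Cauchy–Schwarz and Doob inequalities. This gives $O(t^{1/2}t^{-1/6})=O(t^{1/3})$, and proves the claim.

Substituting into Eq. (10),

$$\sqrt{2\epsilon}\,\hat u=\sum_{j\ge0}X_j+O_{L^1}(\epsilon^{1/6}),\qquad X_j=\sqrt{2\epsilon}\,e^{-\epsilon\bar\tau(j+1)}\,m\circ T^j .$$

**Step 3: the Gaussian limit.** We have $\sup_j|X_j|=O(\sqrt\epsilon)$. The correlation series for $\nu(m^2)$ converges uniformly, so $\nu(m^2)$ is continuous in $w$. The mean of $\sum X_j^2$ therefore tends to $\nu_0(m_0^2)/\bar\tau_0=\sigma^2$. Its variance is $O(\epsilon)$, by decay of correlations.

Discard the negligible terms with $j>\epsilon^{-2}$ and reverse the order of the others. They form a martingale difference array whose largest term tends to zero and whose sum of squares tends to $\sigma^2$ in probability. The martingale central limit theorem [22, Ch. 3] gives $\sqrt{2\epsilon}\,\hat u\Rightarrow\sigma N$ under $\nu$.

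**Step 4: return to the flow.** Along trajectories, $d\hat u/dt=\epsilon\hat u-(a-\bar a)$ is bounded. Thus $Z=\sqrt{2\epsilon}\,\hat u$ changes by $O(\sqrt\epsilon)$ during one return. For bounded Lipschitz functions $\Phi$ and $\Psi$,

$$\langle\Psi(\rho)\Phi(Z)\rangle=\bar\tau^{-1}\nu\big(k\,\Phi(Z\circ\pi)\big)+o(1),\qquad k=\int_0^\tau\Psi(\rho(x_t))\,dt .$$

The function $k$ converges uniformly, by Eq. (3) and the continuity of the splitting. The Lemma factorizes the right-hand side, which proves Eq. (7).

**Step 5: periodic orbits.** By Livšic's theorem, $\bar a(0)=\sigma=0$ if and only if $\partial_w\tau$ at $w=0$ sums to zero on all periodic orbits. This is the condition that every $P_\gamma'(0)$ vanishes.

In that case $I_t$ is bounded. By Eq. (10), $u$ is then uniformly bounded for $r<0$, and so is $\cot\theta$. In the opposite case $\bar a(0)\neq0$ or $\sigma>0$, and Eq. (7) gives $|u|\to\infty$ in probability on both sides. ∎

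### D. Proof of Theorem 3

Take $\lambda=-\epsilon<0$. The case $\lambda>0$ follows by reversing time, since the argument only uses that $\nu$ is a Gibbs measure.

**Step 1: an affine recursion.** Decompose

$$\int_0^\tau b\,dt=m+\chi-\chi\circ T,\qquad\tau=\tau^++\chi'-\chi'\circ T,$$

so that $\sigma_b^2=\nu(m^2)/\bar\tau$. Set $V=e^{-\chi+\epsilon\chi'}\,u\circ\pi$. Equations (4) and (5) become

$$V=A+e^{m-\epsilon\tau^+}\,V\circ T,\qquad V=\sum_{n\ge0}e^{M_n-\epsilon t_n^+}A\circ T^n. \tag{11}$$

Here $M_n$ and $t_n^+$ are the sums of $m$ and $\tau^+$ over $n$ steps. The function $A=e^{-\chi+\epsilon\chi'}\int_0^\tau e^{Y_t}a\,dt$ has a Hölder norm bounded uniformly in $\epsilon$. Also $t_n^+\ge t_n-C\ge-C$.

Define

$$L=\log(1+|V|),\qquad L'=L\circ T,\qquad\Delta=L-L'.$$

The recursion and its inverse have bounded coefficients, so $\Delta$ is bounded. The recursion also gives $e^\Delta=e^{m-\epsilon\tau^+}+O(e^{-L'})$. Therefore

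$$\Delta=m-\epsilon\tau^++D,\qquad|D|\le Ce^{-L'}. \tag{12}$$

By Eq. (5), $1+|u|$ changes by at most a constant factor during one return. Theorem 1 then shows that $L\to\infty$ in $\nu$-probability. This is the only use of defectiveness.

**Step 2: removing the past.** Let $\omega^+$ be $\omega$ with its past replaced by a fixed admissible past that depends only on $\omega_0$. Set $V^+(\omega)=V(\omega^+)$ and $L^+=\log(1+|V^+|)$. Both are $\mathcal F$-measurable.

The sums $M_n$ and $t_n^+$ do not depend on the past. By Eq. (11) and the Hölder continuity of $A$, there is $\delta>0$ such that

$$|V-V^+|\le W:=C\sum_{n\ge0}e^{M_n-2\delta n},$$

where $W$ does not depend on $\epsilon$. We have $\log(1+W)\le C+\sup_n(M_n-\delta n)$. This is integrable, by Azuma's inequality for the bounded martingale differences.

Now $|L-L^+|\le\log(1+W)$. Also $L-L^+\to0$ in probability, because $|V|\to\infty$ while $W$ is finite. Dominated convergence gives

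$$\nu|L-L^+|\to0. \tag{13}$$

**Step 3: the Laplace transform.** Fix $p>0$ and let $\Phi(y)=e^{-py}+py$ for $y\ge0$. Its first three derivatives are bounded, and $0\le\Phi'(y)\le p^2y$.

The difference $\Phi(\epsilon L)-\Phi(\epsilon L')$ is bounded, so it has mean zero by (★). Expand it to second order, use Eq. (12), and divide by $\epsilon^2$:

$$0=\frac{\nu[\Phi'(\epsilon L')\,m]}{\epsilon}+\frac{\nu[\Phi'(\epsilon L')\,D]}{\epsilon}-\nu[\Phi'(\epsilon L')\,\tau^+]+\frac12\nu[\Phi''(\epsilon L')\,\Delta^2]+O(\epsilon).$$

We treat the four terms in turn.

- The first term would vanish if $L'$ were replaced by $L^+\circ T$, because $\nu(m\mid T^{-1}\mathcal F)=0$. It is thus at most $p^2\|m\|_\infty\,\nu|L-L^+|$ in absolute value, and tends to zero by Eq. (13).
- The second term is at most $Cp^2\,\nu[L'e^{-L'}]$ in absolute value. It tends to zero because $L'\to\infty$ in probability.
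- The third term equals $-\bar\tau\,\nu[\Phi'(\epsilon L)]+o(1)$, by the Lemma. The Lemma applies because $\epsilon L$ changes by $O(\epsilon)$ under $T$.
- In the fourth term, $\Delta^2-m^2\to0$ in $L^1$ by Eq. (12). By the Lemma, the term equals $\frac12\nu(m^2)\,\nu[\Phi''(\epsilon L)]+o(1)$.

With $\mathcal L=\nu[e^{-p\epsilon L}]$, we obtain

$$-p(1-\mathcal L)+\tfrac12\sigma_b^2p^2\mathcal L\to0,\qquad\text{so}\qquad\mathcal L\to\frac1{1+p\,\sigma_b^2/2}.$$

The limit is the Laplace transform of the exponential law with mean $\sigma_b^2/2$.

**Step 4: the angle.** The Lemma with $k=\tau$ transfers this limit from $\epsilon L$ under $\nu$ to $\epsilon\log(1+|u|)$ under $\mu$. By Eq. (6), $\cot\theta/|u|\to\rho_0\in(0,\infty)$ in probability. Hence $\epsilon\log(1/\theta)$ has the same limit law, which is Eq. (8). ∎
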